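# A short proof of Devulder's theorem on the maximum local time in a drifted Brownian potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L^*(t)$ be the maximum local time of the diffusion in the potential $W(x)-\kappa x/2$. Devulder proved that $\limsup L^*(t)/t=\infty$ almost surely for $0<\kappa<1$, in contrast with random walk in random environment. We give a short elementary proof. It also covers $\kappa=1$, which he left open. By a separate short argument we recover his four other theorems on $L^*(t)$, with the same constants.

## 1. Introduction

Let $W$ be a two-sided Brownian motion, $\kappa>0$, and $V(x)=W(x)-\kappa x/2$. Given $V$, let $X$ be the diffusion started at $0$ with generator $\frac12e^{V}\frac{d}{dx}\big(e^{-V}\frac{d}{dx}\big)$. It tends to $+\infty$. Write $P^V$ for its law given $V$ (the quenched law), and $\mathbb P$ for the joint law of $(V,X)$. Let $L(t,x)$ be the jointly continuous occupation density of $X$, and put
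$$L^*(t)=\sup_xL(t,x),\qquad H(r)=\inf\{t\ge0:X(t)=r\}.$$

**Theorem 1.** *If $0<\kappa\le1$, then $\displaystyle\limsup_{t\to\infty}L^*(t)/t=\infty$ almost surely.*

For $0<\kappa<1$ this is the main result of Devulder [2, Theorem 1.2]. His other theorems on $L^*(t)$, [2, Theorems 1.3–1.6], are collected next. Here $\log_2=\log\log$, and $\mathcal E$ is exponential with mean $1$.

**Theorem 2.** *The statements about upper and lower limits below hold almost surely as $t\to\infty$.*

1. *Let $\kappa>1$ and $b_\kappa=4(\kappa^2(\kappa-1)/8)^{1/\kappa}$. For positive nondecreasing $a$, $\limsup L^*(t)/(ta(t))^{1/\kappa}$ is $0$ or $\infty$ according as $\sum 1/(na(n))$ converges or diverges. Moreover,*
$$\liminf\frac{L^*(t)}{(t/\log_2t)^{1/\kappa}}=b_\kappa,\qquad \frac{L^*(t)}{t^{1/\kappa}}\to b_\kappa\mathcal E^{-1/\kappa}\ \text{ in law}.$$
2. *If $\kappa=1$, then*
$$\liminf\frac{L^*(t)\log t\,\log_2t}{t}\le\frac12,\qquad \frac{L^*(t)\log t}{t}\to\frac1{2\mathcal E}\ \text{ in law}.$$
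3. *If $0<\kappa\le1$ and $\varepsilon>0$, then $\liminf L^*(t)(\log t)^{1/\kappa}(\log_2t)^{2/\kappa+\varepsilon}/t=\infty$.*
4. *If $0<\kappa<1$, then $\liminf L^*(t)(\log_2t)/t\le\kappa^2c_1(\kappa)=j_{-\kappa}^2/8$. Here $j_{-\kappa}$ is the first positive zero of the Bessel function $J_{-\kappa}$, and*
$$c_1(\kappa)=\inf\Big\{\tfrac12\int_0^1\phi'^2:\ \phi(0)=0,\ \int_0^1(1-v)^{1/\kappa-2}\phi(v)^2\,dv\ge1\Big\}.$$

In [2] the function $\phi$ is $\mathbb R^4$-valued. Summing over coordinates shows that this gives the same infimum.

### Previous proofs

The proof of Theorem 1 in [2] rests on a joint approximation of $H$ and $L^*\circ H$ (Lemma 2.7, proved in Sections 6–7 there). That approximation uses both Ray–Knight theorems, Lamperti's representation, time reversal of Bessel processes, Jacobi processes and the Barlow–Yor inequalities. The proof also needs the Biane–Yor identities, a decoupling lemma, and an integral test for $H$.

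For $0<\kappa<1$ the strongest known results are due to Véchambre [9]:
$$\limsup\frac{L^*(t)}{t\log_2t}=\frac18,\qquad 0<\liminf\frac{L^*(t)\log_2t}{t}\le\frac{1-\kappa^2}{4\kappa}.$$
His proofs refine the valley decomposition and renewal structure of [1, 8], and use tail estimates for exponential functionals of the potential conditioned to stay positive. He also extends the results for $\kappa>1$ to Lévy potentials [8, 9]. These theorems exclude $\kappa=1$. For that case, [2] proves $\limsup L^*(t)/t\ge1/2$ and leaves open whether the upper limit is infinite.

### What is new

Section 2 is a complete proof of Theorem 1. It uses two textbook formulas for one-dimensional diffusions, one change of drift, Markov's inequality, and Lévy's conditional Borel–Cantelli lemma. It needs no Ray–Knight theorem, Bessel process, limit theorem or decoupling estimate. To my knowledge, the case $\kappa=1$ is a new result.

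Sections 3–4 prove Theorem 2, independently of Section 2. They use the fact that the total local time $x\mapsto L(\infty,x)$ is a stationary diffusion, so that all scales can be read from one path.

We do not recover Véchambre's sharper results. The almost sure theorems on $H$ and $X$ in [2] are not used, and we do not set out to reprove them.

The explanation of large local times by steep valleys is known; see Shi [6] and [9]. The Markov property of the local time, read backwards from a hitting point, is due to Singh [7]. It is applied to maxima in [8], and its discrete analogue is used by Gantert and Shi [3]. Reading a total local time forwards by reversibility appears, for another model, in Raimond and Schapira [4], following Norris, Rogers and Williams. Standard facts on Brownian motion and linear diffusions can be found in [5, 10].

## 2. Proof of Theorem 1

Throughout this section $0<\kappa\le1$. We cut the potential at successive record low levels. The diffusion usually reaches the $n$th piece by a time $u_n$ of order $(n\log n)^{1/\kappa}$. With probability at least of order $u_n^{-\kappa}$, that piece contains a narrow trap producing a local time much larger than the elapsed time. These probabilities have a divergent sum.

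Put $m(y)=\int_{-\infty}^ye^{-V}$, which is finite. For a fixed potential and $0\le x<r$, the standard Green function formulas say:
$$L(H(r),x)\ \text{ is exponential under $P^V$, with mean }\ 2e^{-V(x)}\int_x^re^V,\tag{1}$$
$$E^VH(r)=2\int_0^re^{V(y)}m(y)\,dy.\tag{2}$$

Let $K>1$ and $u\ge e$. Call an interval $[0,r]$ with $r>1$ a *$(K,u)$-trap* if
$$\min_{[0,r]}V>-K,\qquad V(1)<1-K,\qquad\int_0^re^{-V}\le3,\qquad\int_0^1e^V\le u\le\int_1^re^V.$$

**Lemma 3 (cost of a trap).** *For each $K>1$ there is $p>0$ such that, for all $u\ge e$, a $(K,u)$-trap exists with probability at least $pu^{-\kappa}$.*

*Proof.* Let $Q$ be the law under which $(V(x))_{x\ge0}$ is a Brownian motion with drift $+\kappa/2$. For $1<x\le\infty$ put
$$G_x=\Big\{\max_{[0,1]}V<1,\quad V(1)<1-K,\quad\inf_{[0,x)}V>-K,\quad\int_0^xe^{-V}\le2\Big\}.$$

We first check that $Q(G_\infty)>0$. Take a continuous $f$ on $[0,2]$ which is $0$ until just before $1$, drops to its minimum $f(1)=\frac12-K$, and then rises steeply to a large constant. If the spike is narrow, then $\int_0^2e^{-f}<3/2$. With positive probability, $V$ stays as close to $f$ on $[0,2]$ as we wish. The process $V(2+\cdot)-V(2)$ is independent of this event and grows linearly under $Q$. So the remaining conditions hold with conditional probability at least $1/2$, provided $f(2)$ is large enough.

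Let $\tau$ be the first hitting time of $h=1+\log u$ by $V$. It is $Q$-a.s. finite, and it exceeds $1$ when $\max_{[0,1]}V<1$. By Girsanov's formula, the density of $\mathbb P$ with respect to $Q$, for paths stopped at $\tau<\infty$, is $e^{-\kappa V(\tau)}=e^{-\kappa h}$. Hence
$$\mathbb P(1<\tau<\infty,\ G_\tau)\ge(eu)^{-\kappa}Q(G_\infty).$$
With a fixed positive conditional probability, $V\ge h-1=\log u$ on $[\tau,\tau+1]$. Then $[0,\tau+1]$ is a $(K,u)$-trap. ∎

Let $x_n=\inf\{x\ge0:V(x)=-nK\}$.

**Lemma 4 (arrival at $x_n$).** *Let $0<\eta<1$, $K>1$ and $M=1+8/\eta$. There is $C$ such that, with $u_n=(Cn\log n)^{1/\kappa}$, the event*
$$B_n=\{e^{-nK}m(x_n)\le M,\ \ H(x_n)\le u_n\}$$
*has probability at least $1-\eta$ for all large $n$.*

Note that $M$ does not depend on $K$.

*Proof.* The process $e^{-V(x)}-\frac{1+\kappa}2\int_0^xe^{-V}$ is a martingale. Stopping it at $x\wedge x_n$ and letting $x\to\infty$ gives $\mathbb E\int_0^{x_n}e^{-V}\le2e^{nK}$. Also $e^{-nK}m(0)\to0$. By Markov's inequality, the first condition fails with probability at most $\eta/2$ for large $n$.

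Since $\mathbb Ex_n=2nK/\kappa$, we have $\mathbb P(x_n>N)\le\eta/4$ for $N=\lceil8nK/(\kappa\eta)\rceil$. It remains to bound $H(N)$. For integers $i\le j$ let
$$\xi_{ij}=2\int_j^{j+1}\!\!\int_i^{i+1}e^{V(y)-V(z)}\,dz\,dy.$$
Let $0<\theta<\kappa$. We have $\mathbb Ee^{\theta V(k)}=e^{-k\theta(\kappa-\theta)/2}$ for $k\ge0$, and the oscillation of $V$ on a unit interval has all exponential moments. So independence of increments gives
$$\mathbb E\xi_{ij}^\theta\le C_0e^{-(j-i)\theta(\kappa-\theta)/2},$$
with $C_0$ independent of $\theta$. Take $\theta=\kappa(1-1/\log N)$, which is less than $1$. Jensen's inequality, (2), and subadditivity of $z\mapsto z^\theta$ give
$$\mathbb E\big[H(N)^\theta\big]\le\mathbb E\big[(E^VH(N))^\theta\big]\le\sum_{j=0}^{N-1}\sum_{i\le j}\mathbb E\xi_{ij}^\theta\le C_1N\log N.$$
Thus $H(N)\le(4C_1N\log N/\eta)^{1/\theta}$ with probability at least $1-\eta/4$. Since $1/\theta-1/\kappa=O(1/\log N)$, this bound is $O((n\log n)^{1/\kappa})$. ∎

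**Proof of Theorem 1.** Fix $\eta$ and $K$, and take $M,u_n,B_n$ from Lemma 4.

*Crossing a trap.* Suppose a fixed potential has $m(0)\le M$ and a $(K,u)$-trap $[0,r]$. Put $I=\int_1^re^V\ge u$. By (1), $L(H(r),1)$ is exponential with mean at least $2e^{K-1}I$. By (2), $E^VH(r)\le4(M+3)I$. So, with quenched probability at least $e^{-1}-\frac14>\frac1{10}$,
$$L(H(r),1)\ge2e^{K-1}I\quad\text{and}\quad H(r)\le16(M+3)I.$$
On this event,
$$\frac{L(H(r),1)}{u+H(r)}\ \ge\ \rho:=\frac{2e^{K-1}}{16M+49}.\tag{3}$$

*Repeated trials.* Let $\mathcal F_n$ be generated by $V$ on $(-\infty,x_n]$ and by $X$ up to time $H(x_n)$. Put
$$D_n=\{L^*(t)\ge\rho t\text{ for some }t\in[H(x_n),H(x_{n+1})]\}\in\mathcal F_{n+1}.$$
Consider the shifted potential $V_n=V(x_n+\cdot)+nK$. The point $x_n$ is a stopping time for $V$, and the quenched law of $X$ up to $H(x_n)$ depends only on $V$ to the left of $x_n$. Hence $V_n|_{[0,\infty)}$ is independent of $\mathcal F_n$ and has the law of $V|_{[0,\infty)}$. Given $V$ and $\mathcal F_n$, the process $X(H(x_n)+\cdot)-x_n$ is the diffusion in the potential $V_n$.

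On $B_n\in\mathcal F_n$ we have $\int_{-\infty}^0e^{-V_n}\le M$ and $H(x_n)\le u_n$. A $(K,u_n)$-trap $[0,r]$ of $V_n$ satisfies $x_n+r<x_{n+1}$. So Lemma 3 and (3) give, for large $n$,
$$\mathbb P(D_n\mid\mathcal F_n)\ \ge\ \frac p{10}\,u_n^{-\kappa}\,\mathbf 1_{B_n}=\frac p{10C}\cdot\frac{\mathbf 1_{B_n}}{n\log n}.\tag{4}$$

*Conclusion.* Let $\Sigma=\sum_{n\ge2}\mathbf 1_{B_n}/(n\log n)$. For every finite $b>0$,
$$b\ge\mathbb E[\Sigma;\,\Sigma\le b]=\sum_{n\ge2}\frac{\mathbb P(B_n,\ \Sigma\le b)}{n\log n}.$$
For large $n$ the numerators are at least $\mathbb P(\Sigma\le b)-\eta$. Since $\sum1/(n\log n)=\infty$, this forces $\mathbb P(\Sigma\le b)\le\eta$. Hence $\mathbb P(\Sigma=\infty)\ge1-\eta$.

Lévy's Borel–Cantelli lemma says that $D_n$ occurs infinitely often, almost surely on the event $\{\sum\mathbb P(D_n\mid\mathcal F_n)=\infty\}$. Since $H(x_n)\to\infty$, (4) yields
$$\mathbb P\Big(\limsup_{t\to\infty}\frac{L^*(t)}t\ge\frac{2e^{K-1}}{16M+49}\Big)\ge1-\eta.$$
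Let $K\to\infty$, and then $\eta\to0$. ∎

## 3. The total local time

The rest of the paper concerns only Theorem 2. Now $\kappa>0$ is arbitrary, and $c,C$ denote positive constants that may change from line to line. For $x,r\ge0$ put
$$Z(x)=L(\infty,x),\qquad Z^*(r)=\max_{[0,r]}Z,\qquad S(r)=\int_0^rZ(x)\,dx.$$

**Lemma 5.** *Under $\mathbb P$, $Z$ is a stationary ergodic diffusion on $(0,\infty)$. Its generator and invariant law are*
$$\mathcal Gf=\tfrac12z(z+4)f''+\big(2+\tfrac{1-\kappa}2z\big)f',\qquad\pi(dz)=\kappa4^\kappa(z+4)^{-1-\kappa}dz.$$

*Proof.* Let $A(x)=\int_0^xe^V$. Given $V$, the process $A(X)$ is a time change of a Brownian motion run until it hits $A(\infty)$. The local time of that Brownian motion at $A(x)$ is $e^{V(x)}Z(x)$. By the first Ray–Knight theorem, its local times, read from $A(\infty)$ down to $0$, have the law of the squared modulus of a planar Brownian motion started at $0$. So $Z$ has the same law as the process
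$$e^{-V(x)}\Big|\int_x^\infty e^{V(y)/2}\,d\mathbf B(y)\Big|^2,$$
where $\mathbf B$ is a two-sided planar Brownian motion independent of $V$. This formula defines a positive stationary process on all of $\mathbb R$. In the reversed variable $\xi=-x\ge0$, Itô's formula gives
$$dZ=Z\,d\beta_1+2\sqrt Z\,d\beta_2+\big(2+\tfrac{1-\kappa}2Z\big)d\xi,$$
with independent Brownian motions $\beta_1,\beta_2$. So the reversed process is a diffusion with generator $\mathcal G$.

We have $\mathcal G=\frac d{d\pi}\frac d{ds}$, where
$$s(u)=\frac2{\kappa4^\kappa}\int_1^u\frac{(z+4)^\kappa}z\,dz\ \sim\ \frac{u^\kappa}\gamma\quad(u\to\infty),\qquad\gamma=\frac{\kappa^24^\kappa}2.\tag{5}$$
Since $s(0+)=-\infty$, $s(\infty)=\infty$ and $\pi$ is a probability measure, the diffusion is ergodic with unique invariant law $\pi$. A linear diffusion is symmetric with respect to its speed measure. So the stationary process has the same law in both directions. ∎

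Let $\tau_u$ be the hitting time of $u$ by $Z$, and let $\mathbb P_z$ be the law of the $\mathcal G$-diffusion started at $z$. We will use the standard formulas, for $z<u$,
$$\mathbb E_z\tau_u=\int_z^u\pi((0,y))\,ds(y),\qquad\mathbb E_u\tau_z=\int_z^u\pi((y,\infty))\,ds(y).\tag{6}$$

**Lemma 6.** *Almost surely, for all large $r$, with $r'=r-(\log r)^2$,*
$$Z^*(r')\le L^*(H(r))\le Z^*(r),\qquad S(r')\le H(r)\le S(r)+O(1).$$

*Proof.* The upper bounds hold because $X$ leaves $(-\infty,0]$ for good at a finite time, and $Z^*(r)\to\infty$. For the lower bounds, it suffices to show that $X$ stays above $r'$ after time $H(r)$.

Let $k\ge1$ be an integer. By the scale function formula and stationarity of the increments of $V$, the probability that $X$ visits $n-k$ after $H(n)$ is $\mathbb E\big[\int_k^\infty e^V\big/\int_0^\infty e^V\big]$. The ratio is at most $1$, so it is at most its $\theta$th power, where $\theta=\min(1,\kappa/2)$. That power is at most
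$$\Big(\int_0^1e^{V-V(1)}\Big)^{-\theta}\ \sum_{j\ge k}\Big(\int_j^{j+1}e^{V-V(1)}\Big)^\theta.$$
The two factors are independent. The first is integrable, and the second has mean at most $Ce^{-k\theta(\kappa-\theta)/2}$. Take $k=\lfloor(\log n)^2/2\rfloor$ and apply Borel–Cantelli. ∎

**Lemma 7.** *Under $\mathbb P$ and under $\mathbb P_1$, as $r\to\infty$:*

*(a) $Z^*(r)/(\gamma r)^{1/\kappa}\to\mathcal E^{-1/\kappa}$ in law.*

*(b) For positive nondecreasing $a$, $\limsup Z^*(r)/(ra(r))^{1/\kappa}$ is a.s. $0$ or $\infty$ according as $\sum1/(na(n))$ converges or diverges.*

*(c) $\liminf Z^*(r)/(\gamma r/\log_2r)^{1/\kappa}=1$ a.s.*

*Proof.* After $\tau_1$, cut the path of $Z$ into i.i.d. cycles, each going from $1$ to $2$ and back to $1$. By (6) their mean length is $d=s(2)$. So a.s. $(1+o(1))r/d$ cycles are completed by time $r$. The maximum $\zeta_i$ of the $i$th cycle satisfies $\mathbb P(\zeta_i>u)=d/s(u)$ for $u>2$. Put $Y_i=\zeta_i^\kappa/(d\gamma)$ and $Y_n^*=\max_{i\le n}Y_i$. By (5), as $y\to\infty$,
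$$\mathbb P(Y_1>y)\sim1/y,\qquad\mathbb P(Y_n^*\le y)=e^{-(1+o(1))n/y}.$$

Thus $Y_n^*/n\to1/\mathcal E$ in law, which gives (a).

For (b), apply the two Borel–Cantelli lemmas to the independent events $\{Y_n>\delta na(n)\}$, for each $\delta>0$. Convergence of the series is unchanged when $a(\cdot)$ is replaced by $a(c\,\cdot)$, so the conclusion passes to $Z^*$.

For (c) we must show that $\liminf Y_n^*(\log_2n)/n=1$. For $b>0$,
$$\mathbb P\big(Y_n^*\le n/(b\log_2n)\big)=(\log n)^{-b+o(1)}.$$
If $b>1$, this is summable along $n=\lfloor q^k\rfloor$ for every $q>1$. By monotonicity, the lower limit is at least $1$.

If $b<1$, take $n_k=\lfloor\exp(k^\alpha)\rfloor$ with $1<\alpha<1/b$. The events $\{\max_{n_{k-1}<i\le n_k}Y_i\le n_k/(b\log_2n_k)\}$ are independent and their probabilities have infinite sum, so infinitely many occur. By the proof of (b), eventually $Y^*_{n_{k-1}}\le n_{k-1}(\log n_{k-1})^2=o(n_k/\log_2n_k)$. So the lower limit is at most $1/b$. ∎

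**Lemma 8.** *(a) If $\kappa>1$, then $S(r)/r\to4/(\kappa-1)$ a.s.*

*(b) If $\kappa\le1$ and $\varepsilon>0$, then a.s. $S(r)=O(w(r))$, where $w(r)=\big(r\log r\,(\log_2r)^{1+\varepsilon}\big)^{1/\kappa}$.*

*(c) If $\kappa=1$, then $S(r)/(r\log r)\to4$ in probability, and $\liminf S(r)/(r\log r)\ge4$ a.s.*

*Proof.* Part (a) is the ergodic theorem. For the rest, put $S_u(r)=\int_0^rZ\,\mathbf 1_{\{Z+4<u\}}\,dx$. By Lemma 7(b), a.s. $S(r)=S_{w(r)}(r)$ for large $r$.

If $\kappa<1$, then $\mathbb ES_u(r)\le Cru^{1-\kappa}$, so $\mathbb P(S_u(r)>u)\le Cru^{-\kappa}$. For $u=w(r)$ this is summable along $r=2^k$. This proves (b) for $\kappa<1$.

Now let $\kappa=1$ and $u>4$. Define $f$ by $f(0)=0$ and $f'(z)=-\log^+(u/(z+4))$. Then $f'$ is Lipschitz, $|f|\le u$, and
$$\mathcal Gf(z)=\tfrac12z\,\mathbf 1_{\{z+4<u\}}-2\log u+2\log\big((z+4)\wedge u\big).$$
By Itô's formula,
$$\big|S_u(r)-4r\log u\big|\le2|\mathcal M|+4u+4\int_0^r\log(Z+4)\,dx,$$
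where the martingale term $\mathcal M$ satisfies
$$\mathbb E\mathcal M^2=r\int z(z+4)f'(z)^2\,\pi(dz)\le4r\int_0^u\big(\log(u/y)\big)^2dy=8ru.$$
The integral of $\log(Z+4)$ is a.s. $O(r)$ by the ergodic theorem. We apply Chebyshev's inequality with three choices of $u$.

- For $u=w(r)$, the bound $\mathbb P(|\mathcal M|>u)\le8r/u$ is summable along $r=2^k$. This proves (b).
- For $u=r$, the bound $\mathbb P(|\mathcal M|>\delta r\log r)\le8/(\delta\log r)^2$ is summable along $r=q^k$, for all $\delta>0$ and $q>1$. Since $S\ge S_u$ and $S$ is increasing, the lower bound in (c) follows.
- For $u=r\sqrt{\log r}$, we get $S_u(r)/(r\log r)\to4$ in probability. By Lemma 7(a), $\mathbb P(S(r)=S_u(r))\to1$. This completes (c). ∎

## 4. Proof of Theorem 2

**Part 1.** Put $r_t=(\kappa-1)t/4$. By Lemmas 6 and 8(a), for each $\delta\in(0,1)$, a.s. for large $t$,
$$Z^*((1-\delta)r_t)\le L^*(t)\le Z^*((1+\delta)r_t).\tag{7}$$
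All three claims follow from Lemma 7, since $(\gamma(\kappa-1)/4)^{1/\kappa}=b_\kappa$.

**Part 2.** Here $\gamma=2$. By Lemmas 6 and 8(c), (7) holds with probability tending to $1$ for $r_t=t/(4\log t)$. Lemma 7(a) then gives the limit law.

By Lemmas 6, 7(c) and 8(c), for small $\delta>0$ there are a.s. arbitrarily large $r$ with
$$L^*(H(r))\le(2+\delta)r/\log_2r,\qquad H(r)\ge(4-\delta)r\log r.$$
Take $t=(4-\delta)r\log r$, so that $L^*(t)\le L^*(H(r))$. The lower limit is therefore at most $(2+\delta)/(4-\delta)$. Let $\delta\to0$.

**Part 3.** By Lemmas 6 and 8(b), a.s. $H(r)\le Cw(r)$ for large $r$, where $C$ may be random. Given a large $t$, choose $r$ with $Cw(r)=t$. Then $\log r\sim\kappa\log t$. By Lemmas 6 and 7(c),
$$L^*(t)\ge Z^*(r')\ge c\Big(\frac r{\log_2r}\Big)^{1/\kappa}\ge\frac{c'\,t}{(\log t)^{1/\kappa}(\log_2t)^{(2+\varepsilon)/\kappa}}$$
for some random $c'>0$. Since $\varepsilon>0$ is arbitrary, the claim follows.

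**Part 4.** Let $\lambda=j_{-\kappa}^2/8$ and
$$g(y)=\Gamma(1-\kappa)\sum_{n\ge0}\frac{(-2\lambda y)^n}{n!\,\Gamma(n+1-\kappa)}.$$
This entire function is a constant multiple of $y^{\kappa/2}J_{-\kappa}(\sqrt{8\lambda y})$. So $g(0)=1$, $g>0$ on $[0,1)$ and $g(1)=0$. Also
$$yg''+(1-\kappa)g'=-2\lambda g.\tag{8}$$
Equivalently $(y^{1-\kappa}g')'=-2\lambda y^{-\kappa}g$, so $g$ decreases on $[0,1]$.

*The constant.* The function $\phi(v)=g((1-v)^{1/\kappa})$ is positive on $(0,1]$ and solves
$$-\tfrac12\phi''=\lambda\kappa^{-2}(1-v)^{1/\kappa-2}\phi,\qquad\phi(0)=\phi'(1)=0.$$
This is a Sturm–Liouville problem with integrable weight, and a positive eigenfunction belongs to its lowest eigenvalue. Rayleigh's principle gives $c_1(\kappa)=\lambda/\kappa^2$.

*One trial.* Fix $0<\varepsilon<1$, let $u$ be large, and start $Z$ from any $z\le u/2$. Put $b=(1-\varepsilon)\lambda^{-1}\log_2u$ and $\sigma=\inf\{r:S(r)=bu\}$. By (8), the function $g_u=g(\cdot/u)$ satisfies
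$$\big|\mathcal Gg_u(y)+\lambda(y/u)g_u(y)\big|\le C/u\qquad(0<y\le u).$$
Apply Itô's formula to $e^{\lambda S/u}g_u(Z)$, stopped at $\sigma\wedge\tau_u$. Since $g_u(u)=0$ and $0\le g_u\le1$ on $(0,u]$,
$$g(1/2)\le g_u(z)\le e^{\lambda b}\Big(\mathbb P_z(\sigma<\tau_u)+\frac Cu\,\mathbb E_z\tau_u\Big).$$
By (5) and (6), $\mathbb E_z\tau_u\le Cu^\kappa$. As $\kappa<1$, we obtain $\mathbb P_z(\sigma<\tau_u)\ge c(\log u)^{\varepsilon-1}$.

From any point below $u$, the process hits $1$ before $(1+\varepsilon)u$ with probability at least $1-s(u)/s((1+\varepsilon)u)$. This tends to $1-(1+\varepsilon)^{-\kappa}>0$. From $1$, it stays below $u$ for a time $u^{\kappa/2}$ with probability tending to $1$, by Lemma 7(a). The strong Markov property therefore gives
$$\mathbb P_z\big(\tau_{(1+\varepsilon)u}\ge\sigma+u^{\kappa/2}\big)\ge c(\log u)^{\varepsilon-1}.\tag{9}$$

*Repeated trials.* Take $u=4^n$, and apply (9) to the piece of $Z$ between $\tau_{(1+\varepsilon)4^{n-1}}$ and $\tau_{(1+\varepsilon)4^n}$. Given $Z(0)$, these pieces are independent for large $n$. Since $\sum n^{\varepsilon-1}=\infty$, a.s. infinitely many trials succeed. For such $n$, the point $r=\tau_{(1+\varepsilon)u}$ satisfies
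$$Z^*(r)=(1+\varepsilon)u,\qquad S(r-u^{\kappa/2})\ge bu.$$
Lemma 7(c) gives $\log r=O(\log u)$, so eventually $(\log r)^2\le u^{\kappa/2}$. By Lemma 6, $H(r)\ge bu$, and hence $L^*(bu)\le(1+\varepsilon)u$. Taking $t=bu$, for which $\log_2t\sim\log_2u$, we get
$$\liminf_{t\to\infty}\frac{L^*(t)\log_2t}t\le\frac{1+\varepsilon}{1-\varepsilon}\,\lambda.$$
Let $\varepsilon\to0$. ∎
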